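\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fn}{\mathbb{F}_{p^n}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Inverses of permutations of finite fields]{On the inverses of all permutations of the form $h(\psi(x))\varphi(x)+g(\psi(x))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi,\psi$ be additive polynomials over $\Fn$. Tuxanidy and Wang inverted the permutations $h(\psi(x))\varphi(x)+g(\psi(x))$ under several hypotheses on $\varphi$, $\psi$, $h$ and a third additive polynomial $\bar\psi$. We invert every permutation of this form, and we give the linearized part of the inverse by the cofactors of one matrix. In this generality $\bar\psi$ has to be constructed, and its rank may have to exceed the rank $r$ of $\psi$. We prove that rank $O_r(p^{\lfloor r/2\rfloor})$ always suffices, and that this order of magnitude is optimal for every $r$. The sharp bound known for arbitrary affine partitions gives only the order $p^{r-1}$.
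\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $\Fn$ be the field of order $p^n$. A polynomial $f\in\Fn[x]$ which acts bijectively on $\Fn$ is a {\em permutation polynomial}, and a polynomial $f^{-1}$ inducing the inverse map is its {\em compositional inverse}. The {\em additive} polynomials $\varphi(x)=\sum_i a_ix^{p^i}$ induce the $\Fp$-linear maps of $\Fn$, and their kernels and ranks are those of these maps. The {\em Dickson matrix} of $\varphi$, reduced modulo $x^{p^n}-x$, is $D_\varphi=(a_{j-i}^{p^i})_{0\le i,j<n}$, with subscripts read modulo $n$. Its row $i$ lists the coefficients of $\varphi(x)^{p^i}$.

This paper concerns the inverses of the permutations
\begin{equation}\label{shape}
f(x)=h(\psi(x))\varphi(x)+g(\psi(x)),\qquad \varphi,\psi\text{ additive},\quad g,h\in\Fn[x].
\end{equation}
Akbary, Ghioca and Wang \cite{agw} characterized them under the following hypothesis.

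\medskip
\noindent{\bf (H)} There are a subfield $\mathbb{F}_q\subseteq\Fn$ and a $q$-polynomial $\bar\psi$, of the same rank as $\psi$, such that $\varphi\circ\psi=\bar\psi\circ\varphi$ and $h(\psi(\Fn))\subseteq\mathbb{F}_q^*$.
\medskip

\noindent Given (H), $f$ is a permutation exactly when $\ker\varphi\cap\ker\psi=\{0\}$ and $\bar f(x):=h(x)\varphi(x)+\bar\psi(g(x))$ maps $\psi(\Fn)$ bijectively to $\bar\psi(\Fn)$. The main theorem of Tuxanidy and Wang reads as follows, where $S_\psi=\{x-\psi(x)\mid x\in\Fn\}$.

\begin{thm}[{\bf Theorem 1.2, \cite{tw}}]\label{old}
Let $f$ be a permutation \eqref{shape} satisfying {\rm (H)}. If $|S_\psi|=|S_{\bar\psi}|$ and $\ker\varphi\cap\psi(S_\psi)=\{0\}$, then $\varphi$ maps $S_\psi$ bijectively to $S_{\bar\psi}$, and
$$
f^{-1}(x)=y+\varphi^{-1}|_{S_{\bar\psi}}\left(\frac{x-\bar\psi(x)-g(y)+\bar\psi(g(y))}{h(y)}\right),\qquad y=\bar f^{-1}(\bar\psi(x)).
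$$
\end{thm}

The two added conditions are strong. If $\varphi(v)=0$, then $v-\psi(v)\in S_\psi\cap\ker\varphi=\{0\}$, so they force $\psi$ to fix $\ker\varphi$ pointwise. The problem of removing them is raised at the end of \cite{tw}, where it is also noted that the inverses over subspaces are left implicit. The closest later results known to us are these.

(1) Niu, Li, Qu and Wang \cite{niu} placed Theorem \ref{old} in a general framework of commutative diagrams. Yuan \cite{yuan} isolated the identity $\psi\circ f^{-1}=\bar f^{-1}\circ\bar\psi$.

(2) Reis and Wang \cite{rw1} described the inverse by interpolation when $h=1$. In \cite{rw2} they found it explicitly when $\psi$ is the trace to $\mathbb{F}_q$ or a twist of it, $\varphi$ is a $q$-polynomial over $\mathbb{F}_q$, and $h$ has values in $\mathbb{F}_q^*$.

(3) Wu and Yuan \cite{wy} gave a formula which applies when $h=1$, provided that one is given polynomials $A,B$ for which $A\circ\psi+B\circ\varphi$ is a permutation.

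We treat all permutations \eqref{shape}, so we drop (H) as well as the two added conditions. We first fix some notation. Let $r\ge1$ be the rank of $\psi$, and put
$$
Y=\psi(\Fn),\qquad W=\varphi(\ker\psi),\qquad W_f=\bigcap_{y\in Y}h(y)W.
$$
If $r<n$ and $f$ is a permutation, then $h$ has no zero in $Y$. If $r=n$ we may assume the same, after changing $g$. Let $D$ be the $n\times n$ matrix consisting of the first $r$ rows of $D_\psi$ followed by the first $n-r$ rows of $D_\varphi$, and let $\bar a_i$ be its $(i,0)$-th cofactor. When $D$ is non-singular, let $(c_0\ \cdots\ c_{n-1})$ be row $n-r$ of $D_\varphi D^{-1}$, and define
\begin{align*}
A(x)&=\frac1{\det D}\sum_{i=0}^{r-1}\bar a_ix^{p^i},&
B(x)&=\frac1{\det D}\sum_{i=0}^{n-r-1}\bar a_{r+i}x^{p^i},\\
M(x)&=\sum_{i=0}^{r-1}c_ix^{p^i},&
L(x)&=x^{p^{n-r}}-\sum_{i=0}^{n-r-1}c_{r+i}x^{p^i}.
\end{align*}

\begin{thm}\label{inverse}
Let $f$ be any permutation of $\Fn$ of the form \eqref{shape}. Then $D$ is non-singular and the following hold.

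(a) Let $\bar\psi$ be additive. There is $\theta\in\Fn[x]$ with $\theta\circ\bar\psi\circ f=\psi$ on $\Fn$ if and only if $\ker\bar\psi\subseteq W_f$. In this case
\begin{equation}\label{formula}
f^{-1}(x)=A(y)+B\left(\frac{x-g(y)}{h(y)}\right),\qquad y=\theta(\bar\psi(x)).
\end{equation}

(b) One can always take $\bar\psi(x)=\gcd_{y\in Y}L(x/h(y))$, whose kernel is $W_f$, and
$$
\theta(x)=\sum_{y\in Y}y\left(1-\Big(L_y(x)-L\big(g(y)/h(y)\big)-M(y)\Big)^{p^n-1}\right),
$$
where $L_y$ is the additive polynomial defined by $L(x/h(y))=L_y(\bar\psi(x))$.

(c) If {\rm (H)} holds, one can take the given $\bar\psi$ and $\theta=\bar f^{-1}$.
\end{thm}

Part (c) answers the question of \cite{tw}, and the proof of Theorem \ref{inverse} is short. The harder problem is to decide what the loss of (H) costs. Formula \eqref{formula} reduces the inversion of $f$ to a map $\theta$ on the image of $\bar\psi$, so one wants $\bar\psi$ to have small rank. By (a), the least possible rank is
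$$
\bar r(f):=n-\dim W_f.
$$
It equals $r$ under (H), and also when $h=1$. In general the images under $f$ of the fibres of $\psi$ partition $\Fn$ into $p^r$ affine subspaces, which need not be parallel. A partition of $\Fp^m$ into affine subspaces whose directions have trivial intersection has at least $(p-1)m+1$ parts. This follows from work of Sun \cite{sun}; see \cite{extremal} for all finite fields and for the cases of equality. Applied to $\Fn/W_f$, it gives
\begin{equation}\label{known}
\bar r(f)\le 1+p+\cdots+p^{r-1},
\end{equation}
which is sharp for arbitrary partitions into affine subspaces of codimension $r$. Our main result shows that for the permutations \eqref{shape} the true exponent is $\lfloor r/2\rfloor$.

\begin{thm}\label{rank}
Let $r\ge1$.

(a) There is a constant $C_r$ such that, for all $p$ and $n$, every permutation \eqref{shape} of $\Fn$ with $\psi$ of rank $r$ satisfies
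$$
\bar r(f)\le C_r\,p^{\lfloor r/2\rfloor}.
$$

(b) For every $p$ and every sufficiently large multiple $n$ of $\lceil r/2\rceil$, there is such a permutation, with $\varphi(x)=x$, for which
$$
\bar r(f)=\lceil r/2\rceil\,p^{\lfloor r/2\rfloor}+\lfloor r/2\rfloor.
$$
For odd $p$ it can be chosen so that every subspace on all of whose cosets $f^{-1}$ is affine has codimension at least $\bar r(f)$.
\end{thm}

The last assertion shows that the lower bound is not peculiar to \eqref{formula}. It applies to any formula for $f^{-1}$ that is affine in $x$ once $\bar\psi(x)$ is fixed.

The paper is organized as follows. Section 2 contains three elementary lemmas. In Section 3 we prove Theorem \ref{inverse} and Theorem \ref{rank} (b). Section 4 establishes a partial fraction decomposition in function fields of characteristic zero. In Section 5 we combine it with a counting argument to prove Theorem \ref{rank} (a).

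\section{Preliminaries}

The first lemma extends to pairs of polynomials the cofactor formula of Wu and Liu \cite{wl} for the inverse of a linearized permutation. Minors on consecutive rows of a single Dickson matrix were studied by Csajb\'ok \cite{csajbok}.

\begin{lem}\label{dickson}
The matrix $D$ is non-singular if and only if $\ker\varphi\cap\ker\psi=\{0\}$. In this case, for all $x\in\Fn$,
$$
A(\psi(x))+B(\varphi(x))=x\qquad\text{and}\qquad L(\varphi(x))=M(\psi(x)).
$$
\end{lem}

\begin{proof}
For $x\in\Fn$, the matrix $D$ sends the column $(x,x^p,\ldots,x^{p^{n-1}})^t$ to
\begin{equation}\label{column}
\big(\psi(x),\ldots,\psi(x)^{p^{r-1}},\varphi(x),\ldots,\varphi(x)^{p^{n-r-1}}\big)^t.
\end{equation}
Recall that a square Moore matrix $(\beta_j^{p^i})$ is non-singular exactly when the $\beta_j$ are linearly independent over $\Fp$. Take a basis $\beta_0,\ldots,\beta_{n-1}$ of $\Fn$ whose last $n-r$ members span $\ker\psi$. Then $D\cdot(\beta_j^{p^i})$ is block triangular. Its diagonal blocks are the Moore matrices of $\psi(\beta_0),\ldots,\psi(\beta_{r-1})$ and of $\varphi(\beta_r),\ldots,\varphi(\beta_{n-1})$. The first is non-singular, and the second is non-singular if and only if $\varphi$ is injective on $\ker\psi$. The two identities follow on multiplying \eqref{column} by row $0$ of $D^{-1}$ and by row $n-r$ of $D_\varphi D^{-1}$.
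\end{proof}

For a subspace $V\subseteq\Fn$, let $V^\perp$ be its orthogonal space under the form $(x,z)\mapsto T(xz)$, where $T$ is the trace to $\Fp$. We have $(aV)^\perp=a^{-1}V^\perp$ for $a\neq0$, and
\begin{equation}\label{meet}
(x_1+V_1^\perp)\cap(x_2+V_2^\perp)\ne\emptyset\iff x_1-x_2\in(V_1\cap V_2)^\perp .
\end{equation}
The next lemma uses the second moment argument familiar from Kakeya problems.

\begin{lem}\label{union}
Let $V\subseteq\Fn$ have dimension $d\ge1$, and let $a_1,\ldots,a_m\in\Fn$ be linearly independent over $\Fp$. Suppose that a set of $\mu p^n$ elements, with $\mu\le1/2$, contains a coset $Z_i$ of $(a_iV)^\perp$ for each $i$. Then $m\le2\mu dp^d$.
\end{lem}

\begin{proof}
Fix $i$. For non-zero $v\in V$ the elements $a_jv$ are linearly independent, so at most $d$ of them lie in $a_iV$. Hence $\sum_j|a_iV\cap a_jV|\le m+dp^d$. Also $|Z_i|=p^{n-d}$ and $|Z_i\cap Z_j|\le p^{n-2d}|a_iV\cap a_jV|$. For $m\geq1$ the Cauchy--Schwarz inequality gives
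$$
\mu p^n\ge\frac{\big(\sum_i|Z_i|\big)^2}{\sum_{i,j}|Z_i\cap Z_j|}\ge\frac{m}{m+dp^d}\,p^n .
$$
Thus $(1-\mu)m\le\mu dp^d$.
\end{proof}

We also need a known sumset inequality. The proof by compressions follows Green and Tao \cite{gt}.

\begin{lem}\label{sumset}
Let $\Sigma$ consist of $0$ and a basis of $\Q^b$. Then $|S+S+\Sigma|\ge(b+1)|S|$ for every finite $S\subseteq\Q^b$.
\end{lem}

\begin{proof}
Use the given basis for coordinates. For a finite set $S$, define $\pi_i(S)$ as follows: on each line parallel to the $i$-th axis that contains $m\geq1$ points of $S$, replace their $i$-th coordinates by $0,\ldots,m-1$. A sum of non-empty sets of $m$ and $m'$ rationals has at least $m+m'-1$ elements, so $\pi_i(S)+\pi_i(S')\subseteq\pi_i(S+S')$. Since $\pi_i(\Sigma)=\Sigma$, replacing $S$ by $\pi_i(S)$ preserves $|S|$ and does not increase $|S+S+\Sigma|$. After doing this for each $i$ we have $S\subseteq\mathbb{Z}^b$. The points $2x+\sigma$, with $x\in S$ and $\sigma\in\Sigma$, are then distinct, because $\sigma$ is determined by reduction modulo $2$.
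\end{proof}

\section{The inverse and the lower bound}

For $y\in Y$ let $X_y=f(\psi^{-1}(y))$. This is a coset of $h(y)W$, and if $f$ is a permutation, the sets $X_y$ partition $\Fn$.

\begin{proof}[{\bf Proof of Theorem \ref{inverse}}]
If $v\in\ker\varphi\cap\ker\psi$, then $f(v)=f(0)$ and so $v=0$. Thus $\dim W=n-r$, and Lemma \ref{dickson} applies.

(a) The polynomial $\theta$ exists if and only if $\psi\circ f^{-1}$ is constant on the cosets of $\ker\bar\psi$. The fibres of $\psi\circ f^{-1}$ are the sets $X_y$, so this means that $\ker\bar\psi\subseteq h(y)W$ for all $y$. In that case $z=f^{-1}(x)$ satisfies $\psi(z)=y$ and $\varphi(z)=(x-g(y))/h(y)$, where $y=\theta(\bar\psi(x))$. The first identity of Lemma \ref{dickson}, applied to $z$, is \eqref{formula}.

(b) By the second identity, every element of $X_y$ is a root of
$$
P_y(x)=L\left(\frac{x-g(y)}{h(y)}\right)-M(y).
$$
As $\deg P_y=p^{n-r}=|X_y|$, there are no other roots. Likewise the roots of $L(x/h(y))$ are simple and form the subspace $h(y)W$. The monic greatest common divisor is therefore the additive polynomial $\bar\psi(x)=\prod_{w\in W_f}(x-w)$. Division with remainder with respect to composition yields $L_y$, since the remainder vanishes on $W_f$ and has degree less than $|W_f|$. Hence $\theta(\bar\psi(x))=\sum_yy(1-P_y(x)^{p^n-1})$, which takes the value $y$ on $X_y$. This last step is the usual piecewise method; compare \cite{yuan}.

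(c) Under (H) we have $\bar\psi\circ f=\bar f\circ\psi$, and $\bar f$ is injective on $Y$.
\end{proof}

\begin{rmk}
The same argument applies to permutations $f(x)=\varphi_{\psi(x)}(x)+g(\psi(x))$ in which the additive polynomial $\varphi_y$ depends arbitrarily on $y$. Suppose that $\psi\circ f=\bar f\circ\psi$, and form $A_y,B_y$ from the pair $\psi,\varphi_y$. Then $f^{-1}(x)=A_y(y)+B_y(x-g(y))$ for every $x$, where $y=\bar f^{-1}(\psi(x))$. This covers the second general class in Section 3 of \cite{tw}, where preimages were obtained subject to a condition on $x$.
\end{rmk}

\begin{proof}[{\bf Proof of Theorem \ref{rank} (b)}]
Put $\rho=\lfloor r/2\rfloor$ and $e=\lceil r/2\rceil$. Let $S\subseteq\mathbb{F}_{p^e}$ be a subspace of dimension $\rho$, and write $\Fn=\mathbb{F}_{p^e}(\tau)$, where $n/e>p^\rho$. Let $W=(\mathbb{F}_{p^e}+S\tau)^\perp$, which has codimension $r$. Let $\psi$ be additive with kernel $W$, and let $\varphi(x)=x$. For $c\in S$ we have $W^\perp=\mathbb{F}_{p^e}+S(\tau-c)$, so
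\begin{equation}\label{perps}
\big((\tau-c)W\big)^\perp=S+(\tau-c)^{-1}\mathbb{F}_{p^e}.
\end{equation}
In particular $(\tau-c)W\subseteq S^\perp$. Label the $p^\rho$ cosets of $S^\perp$ by the elements of $S$, and split the coset labelled $c$ into cosets of $(\tau-c)W$. This partitions $\Fn$ into $p^r$ sets, which we index in any way as $X_y$, $y\in Y$. Put $h(y)=\tau-c$ for the corresponding $c$, and choose $g(y)$ so that $x\mapsto h(y)x+g(y)$ maps $\psi^{-1}(y)$ onto $X_y$. Interpolating $g$ and $h$, we get a permutation \eqref{shape}.

The space $W_f^\perp$ is the sum of the spaces \eqref{perps}. The elements $1$ and $(\tau-c)^{-1}$, $c\in S$, are linearly independent over $\mathbb{F}_{p^e}$, because $\tau$ has degree greater than $p^\rho$. Hence $\bar r(f)=\rho+ep^\rho$.

Now let $p$ be odd and $n\ge2\bar r(f)+p^r$. Each $g(y)$ may be changed by any element of $W_f$, so we can make the $p^r$ values $g(y)$ linearly independent. Suppose that $f^{-1}$ is affine on each coset of a subspace $V$ of codimension less than $\bar r(f)$, and pick a non-zero $w\in V\cap W_f$. Write $y=\psi(f^{-1}(x))$. Then $f^{-1}(x+w)-f^{-1}(x)=w/h(y)$, so $h(y)$ is constant as $x$ runs over a coset of $V$. Consequently $g(y)=x-h(y)f^{-1}(x)$ is an affine function of $x$ on that coset. Its image contains no line, since three collinear points are linearly dependent. Thus $g(y)$, and hence $y$, is constant on each coset of $V$. This gives $V\subseteq W_f$, a contradiction.
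\end{proof}

\section{Partial fractions in function fields}

In this section $k_0\subseteq k$ are fields of characteristic zero, $k_0$ is algebraically closed in $k$, and $K$ is a finitely generated extension of $k_0$. Tensor products and transcendence degrees are over $k_0$ unless indicated otherwise.

We use the following standard facts. If $\Lambda\supseteq k_0$ is a field and $k_0\subseteq k'\subseteq k$, then $\Lambda\otimes k'$ is a domain. If one of the two factors is finitely generated over $k_0$, this domain is regular and Noetherian, so its primes of height one are invertible ideals. If $\Lambda$ is finitely generated, the domain is a localization of a finitely generated $k'$-domain of dimension $\trdeg\Lambda$.

Let $R=K\otimes k$, let $U_0\subseteq K$ be a $k_0$-subspace of dimension $r$, and let $U=U_0\otimes k$. A {\em pole} of $a\in\Frac R$ is a prime of height one of $R$ at which $a$ has negative valuation. We call a prime $\pp$ of height one {\em large} if $\dim_k(U\cap\pp)>r/2$. Our aim is the following.

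\begin{prop}\label{fractions}
If all the poles of $a\in\Frac R$ are large, then $a$ is a $k$-linear combination of elements of fields $\Frac(K\otimes k')$ with $k_0\subseteq k'\subseteq k$ and $\trdeg k'<r/2$.
\end{prop}

We begin with two observations on derivations.

(D1) Let $H$ be a $k_0$-space and let $J$ be a $\Lambda$-subspace of $H\otimes\Lambda$. Take a basis $(m_i)$ of $H$ and a subfamily $(m_j)$ which is a basis modulo $J$. Then $J$ has a basis of vectors $m_i-\sum_jc_{ij}m_j$, with $i$ running over the remaining indices. The field $k_0(c_{ij})$ is the smallest $\Lambda'$ such that $J$ is spanned by vectors in $H\otimes\Lambda'$. It is called the {\em field of definition} of $J$, and it does not change when $\Lambda$ is extended. The basis shows that a $k_0$-derivation of $\Lambda$ preserves $J$ if and only if it vanishes on this field.

(D2) Let $\partial$ be a derivation of a discrete valuation ring containing $\Q$, with uniformizer $t$. For $i\ge1$ and $z$ in the ring, $\partial(t^iz)\equiv it^{i-1}z\,\partial t\pmod{t^i}$. So either $\partial$ preserves the maximal ideal, or it lowers every finite positive valuation by exactly one.

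For a prime $\pp$ of height one, let $k_\pp\subseteq k$ be the field of definition of the $k$-subspace $\pp\subseteq K\otimes k$. It is finitely generated over $k_0$, because the ideal $\pp$ is finitely generated. Put $e(\pp)=\trdeg k_\pp$. Since $\pp\cap K=0$, we have $k_\pp\ne k_0$, and so $e(\pp)\ge1$. Let $\pp^\circ=\pp\cap(K\otimes k_\pp)$, and let $K_\pp\subseteq K$ be the field of definition of $\pp^\circ$ as a $K$-subspace of $K\otimes k_\pp$. If $K_\pp\subseteq K'\subseteq K$ and $k_\pp\subseteq k'\subseteq k$, then the prime $\pp\cap(K'\otimes k')$ generates $\pp$. It has height one, by going down for flat extensions.

Fix a large prime $\pp$. Let $\OO=R_\pp$, with maximal ideal $\mm=t\OO$ and residue field $\kappa$. Both $K$ and $k$ embed in $\kappa$. Each $k_0$-derivation $\partial$ of $k$ extends to a $K$-linear derivation of $R$ and of $\OO$, and it preserves $U$. Let $N\subseteq\kappa$ be the $k$-space of residues of the elements $\partial t$. Geometrically, this is the classical characteristic series of a family of divisors. By (D1), $\partial t\in\mm$ if and only if $\partial$ vanishes on $k_\pp$. Every derivation $k_\pp\to k$ extends to $k$, so
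$$
\dim_kN=e(\pp).
$$
Let $G_i\subseteq\kappa$ be the image of $t^{-i}(U\cap\mm^i)$, and let $\ell_i=\dim_kG_i$. By largeness and the congruence in (D2),
\begin{equation}\label{graded}
\sum_{i\ge0}\ell_i=r,\qquad \ell_0<r/2,\qquad NG_{i+1}\subseteq G_i .
\end{equation}
Thus $\ell_0\ge\ell_1\ge\cdots$, and $G_2\ne0$. Choose non-zero $\nu\in N$ and $\gamma\in G_2$, and replace $N$ by $\nu^{-1}N$ and $G_i$ by $\gamma^{-1}\nu^{i-2}G_i$. Then \eqref{graded} still holds, and in addition
$$
1\in N\subseteq G_1,\qquad 1\in G_2,\qquad G_0\supseteq G_1\supseteq G_2\supseteq\cdots .
$$
Put $\kappa_1=k(G_1)$ and $d=\trdeg_k\kappa_1$.

\begin{lem}\label{growth}
We have $(d+1)e(\pp)\le\ell_0$.
\end{lem}

\begin{proof}
We first show that each non-zero $\tau\in N$ satisfies a relation
\begin{equation}\label{relation}
\sum_i\gamma_i\tau^i=0,\qquad \gamma_i\in G_2\text{ not all zero}.
\end{equation}
If $G_3$ contains some $\gamma\ne0$, take $\gamma_1=\gamma$ and $\gamma_0=-\tau\gamma$. If $G_3=0$, then $\ell_2=r-\ell_0-\ell_1>\ell_0-\ell_1$. Since $G_1+\tau G_1\subseteq G_0$, for large $m$ we have
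$$
\dim(G_1+\tau G_1+\cdots+\tau^mG_1)\le\ell_1+m(\ell_0-\ell_1)<(m+1)\ell_2 .
$$
So the sum $G_2+\tau G_2+\cdots+\tau^mG_2$ is not direct, which is \eqref{relation}.

Choose in $G_1$ a transcendence basis of $\kappa_1/k$. Let $w$ be the valuation, trivial on $k$, which sends this basis to the standard basis of the lexicographically ordered group $\Q^d$, and extend $w$ to $\kappa_1$. For a subspace $G$, write $w(G)$ for the set of values of its non-zero elements. Let $\Gamma$ be the $\Q$-span of $w(G_2)$, let $b=\dim\Gamma$, and let $\Sigma\subseteq w(G_2)$ consist of $0$ and a basis of $\Gamma$. Two non-zero terms of \eqref{relation} must have the same value, so $w(N)\subseteq\Gamma$.

Let $S\subseteq w(N)$. The set $w(G_1)$ contains $S+\Sigma$, which lies in $\Gamma$. It also contains $d-b$ vectors that are linearly independent modulo $\Gamma$. By Lemma \ref{sumset},
\begin{equation}\label{sets}
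|S+w(G_1)|\ge|S+S+\Sigma|+(d-b)|S|\ge(d+1)|S|.
\end{equation}

It remains to count values with multiplicities. For a finite-dimensional $k$-space $G\subseteq\kappa_1$, let $m_G(\alpha)$ be the dimension of $\{x\in G\mid w(x)\ge\alpha\}$ modulo $\{x\in G\mid w(x)>\alpha\}$. Let $S_j(G)=\{\alpha\mid m_G(\alpha)\ge j\}$, so that $\dim G=\sum_{j\ge1}|S_j(G)|$. Take $G=G_0\cap\kappa_1$, which contains $NG_1$. Multiplication by an element of $G_1$ of value $\beta$ shows that $m_G(\alpha+\beta)\ge m_N(\alpha)$. Hence $S_j(G)\supseteq S_j(N)+w(G_1)$. Applying \eqref{sets} and summing over $j$ gives $\dim G\ge(d+1)\dim N$.
\end{proof}

\begin{lem}\label{algebraic}
For every large prime $\qq$, including $\qq=\pp$, the image of $K_\qq$ in $\kappa$ is algebraic over $\kappa_1$.
\end{lem}

\begin{proof}
Let $R^\circ=K\otimes k_\qq$. We work in $\OO\otimes k_\qq=\OO\otimes_KR^\circ$, where $k_\qq$ is a separate tensor factor and is not identified with a subfield of $\OO$. This ring contains $U\otimes k_\qq$, a free module of rank $r$ over the domain $k\otimes k_\qq$. The submodules generated by $U\cap\pp$ and by $(U_0\otimes k_\qq)\cap\qq^\circ$ have ranks $\dim_k(U\cap\pp)$ and $\dim_k(U\cap\qq)$. Both ranks exceed $r/2$, so the submodules share a non-zero element
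$$
u=\sum_lu_l\otimes c_l\in\OO\otimes_K\qq^\circ,
$$
where $u_l\in U\cap\mm$ and the $c_l\in k_\qq$ are linearly independent over $k_0$.

As $N\ne0$, there is a derivation $\partial$ as above with $\partial t\notin\mm$. Since $\partial$ is $K$-linear, $\partial\otimes1$ preserves $\OO\otimes_K\qq^\circ$. Applying it repeatedly and using (D2), we may assume that the least valuation of the $u_l$ is $1$. Now
$$
u\in(\mm\otimes_KR^\circ)\cap(\OO\otimes_K\qq^\circ)=\mm\otimes_K\qq^\circ .
$$
Divide $u$ by $t$, reduce modulo $\mm$, and multiply by the factor used to normalize $G_1$. We obtain a non-zero element $\bar u\in G_1\otimes k_\qq$ of the ideal $J=\kappa\otimes_K\qq^\circ$ of the regular Noetherian domain $\kappa\otimes k_\qq$.

The ideal $J$ is invertible because $\qq^\circ$ is. It is radical because $\kappa\otimes_K(R^\circ/\qq^\circ)$ is reduced in characteristic zero. So $J$ is an intersection of primes of height one. A $\kappa_1$-derivation $\delta$ of $\kappa$, acting on the first factor, kills $\bar u$, which has positive valuation at each of these primes. By (D2), $\delta$ preserves each of them, and hence preserves $J$. By (D1), $\delta$ vanishes on $K_\qq$. Finally, in characteristic zero an element killed by all $\kappa_1$-derivations is algebraic over $\kappa_1$.
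\end{proof}

The second paragraph of the next proof is a variant of the partial fraction decomposition of Le\u{\i}nartas \cite{leinartas}.

\begin{proof}[{\bf Proof of Proposition \ref{fractions}}]
Let $P$ be the finite set of poles of $a$. If $P$ is empty, then $a\in R$ and we take $k'=k_0$. Otherwise let $K'$ be the compositum of the fields $K_\qq$, $\qq\in P$. Put $s=\trdeg K'$ and $R'=K'\otimes k$, so that $\dim R'\le s$. For $\pp\in P$, the prime $\pp'=\pp\cap R'$ has height one. Its residue field therefore has transcendence degree $s-1$ over $k$. This field is the subfield of $\kappa$ generated by $k$ and $K'$, so $s-1\le d$ by Lemma \ref{algebraic}. Lemma \ref{growth} now gives
\begin{equation}\label{se}
s\,e(\pp)<r/2\qquad\text{for all }\pp\in P.
\end{equation}

For $Q\subseteq P$, let $R(Q)=\bigcup_{l\ge0}(\prod_{\pp\in Q}\pp)^{-l}$, and define $R'(Q)$ in the same way from the primes $\pp'$. These primes are invertible and generate the primes $\pp$, so $R(Q)=R\cdot R'(Q)$. We claim that
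$$
R'(Q)=\sum_{\pp\in Q}R'(Q\setminus\{\pp\})\qquad\text{if }m:=|Q|>s.
$$
Localize at a maximal ideal of $R'$, so that the ideals $\pp'$ have generators $t_1,\ldots,t_m$. The quotient of the left side by the right side becomes the top cohomology of the \v{C}ech complex on $t_1,\ldots,t_m$, which is the local cohomology module $H^m_{(t_1,\ldots,t_m)}$ of the local ring. By Grothendieck's theorem, local cohomology vanishes in degrees above the dimension \cite[Theorem 6.1.2]{bs}. This proves the claim. By induction,
$$
a\in R(P)=\sum_{|Q|\le s}R(Q).
$$

For $|Q|\le s$, let $k'$ be the compositum of the fields $k_\pp$, $\pp\in Q$. Then $\trdeg k'<r/2$ by \eqref{se}. Each $\pp\in Q$ is generated by an invertible ideal of $K\otimes k'$, so $R(Q)$ is spanned over $k$ by elements of $\Frac(K\otimes k')$.
\end{proof}

\section{The upper bound}

We pass to characteristic zero by an ultraproduct, and for this we need the following uniform bounds.

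\begin{prop}[{\bf van den Dries and Schmidt, \cite{ds}}]\label{bounds}
Fix $r$ and $\delta$, and consider the ideals of $k[x_1,\ldots,x_r]$, where $k$ is a field, that are generated in degrees at most $\delta$. Primality of such an ideal, and membership in it of a polynomial of degree at most $\delta$, are first-order conditions on the coefficients. There is $E=E(r,\delta)$ such that each such ideal has at most $E$ minimal primes, all generated in degrees at most $E$.
\end{prop}

The idea of the proof is to regard the ratios of values of $h$ as rational functions. Those with a pole that is not large are counted by Lemma \ref{union}, and the others are handled by Proposition \ref{fractions}.

\begin{proof}[{\bf Proof of Theorem \ref{rank} (a)}]
Put $\rho=\lfloor r/2\rfloor$. Given a permutation $f$, fix $y_0\in Y$ and let
$$
U=(h(y_0)W)^\perp,\qquad a_y=h(y_0)/h(y).
$$
Then $\dim U=r$, and $X_y=x_y+(a_yU)^\perp$ for some $x_y$. For $y\ne y_0$ the sets $X_y$ and $X_{y_0}$ are disjoint, so $a_yU\cap U\ne0$ by \eqref{meet}. Hence for every $y$ we can write
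$$
a_y=u_y/u'_y,\qquad u_y,u'_y\in U\setminus\{0\}.
$$
Choose $I\subseteq Y$ so that $(a_y)_{y\in I}$ is a basis of the $\Fp$-span of all the $a_y$. Since $W_f^\perp=\sum_ya_yU$, we have $\bar r(f)\le r|I|$.

Suppose the theorem fails for $r$. Then there is a sequence of such permutations with $|I|/p^\rho\to\infty$. As $|I|\le p^r$, we have $p\to\infty$. Take the ultraproduct of all the data over a non-principal ultrafilter, keeping the same notation. The prime fields give a field $k$ of characteristic zero, the fields $\Fn$ give an extension $\Omega$ of $k$, and $U$ becomes a $k$-subspace of $\Omega$ of dimension $r$.

Ultraproducts of sets are called {\em internal}. Cardinalities, sums and spans of internal sets are taken in each factor, and statements true in each factor, such as \eqref{meet} and Lemma \ref{union}, remain valid for internal objects. We also use countable saturation: an internal set covered by countably many internal sets is covered by finitely many of them. We shall reach a contradiction by showing that $|I|\le Cp^\rho$ for an ordinary integer $C$.

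{\bf Step 1: a family of subspaces.} Let $\xi_1,\ldots,\xi_r$ be a basis of $U$, and let $\mathcal{R}=k[\xi_1,\ldots,\xi_r]$ be the subring of $\Omega$ generated in the ordinary sense. Write $\mathcal{R}=k[x_1,\ldots,x_r]/\mathfrak{a}$, and fix finitely many generators of $\mathfrak{a}$. Let $\mathcal{V}$ be the family of non-zero subspaces $U\cap\mathfrak{P}$, where $\mathfrak{P}$ is a prime of height one of $\mathcal{R}$.

The primes of height one containing a non-zero $u\in U$ are the minimal primes over $u\mathcal{R}$. Apply Proposition \ref{bounds} to the ideals generated by $\mathfrak{a}$ and one linear form. It shows that each non-zero $u\in U$ lies in at most $E$ members of $\mathcal{V}$, for an ordinary integer $E$. It also shows that $\mathcal{V}$ is first-order definable in $k$, since the primes involved have generators of bounded degree. So $\mathcal{V}$ is internal. For $V\in\mathcal{V}$ put
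$$
Y(V)=\{z\in Y\mid u'_z\in V\},\qquad\mu(V)=|Y(V)|/p^r .
$$
Double counting gives
\begin{equation}\label{total}
\sum_{V\in\mathcal{V}}\mu(V)\le E.
\end{equation}
In particular at most $2E$ members of $\mathcal{V}$ have $\mu(V)>1/2$.

Choose a countable field $k_0$, algebraically closed in $k$, which contains the coefficients of the generators of $\mathfrak{a}$, and the coordinates of one non-zero vector from each $V$ with $\mu(V)>1/2$. Then $\mathcal{R}=k_0[\xi_1,\ldots,\xi_r]\otimes_{k_0}k$. Let $K=k_0(\xi_1,\ldots,\xi_r)$, and let $U_0$ be the $k_0$-span of the $\xi_i$. The ring $R=K\otimes_{k_0}k$ is a localization of $\mathcal{R}$ inside $\Omega$. We are now in the setting of Section 4, and $a_y\in\Frac R$ for all $y\in Y$.

{\bf Step 2: counting.} Let $Y_1$ be the internal set of those $y\in Y$ for which there is $V\in\mathcal{V}$ with $\dim V\le\rho$, $\mu(V)\le1/2$ and
\begin{equation}\label{cover}
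x_y+(a_yV)^\perp\subseteq\bigcup_{z\in Y(V)}X_z .
\end{equation}
The right side has $\mu(V)p^n$ elements. By Lemma \ref{union}, a given such $V$ satisfies \eqref{cover} for at most $2\mu(V)\rho p^\rho$ elements $y\in I$. Hence \eqref{total} gives
\begin{equation}\label{first}
|I\cap Y_1|\le2E\rho p^\rho .
\end{equation}

{\bf Step 3: if $y\notin Y_1$, all poles of $a_y$ are large.} Let $\pp\subset R$ be a pole of $a_y$, with valuation $v$, and let $V=U\cap\pp$. Then $u'_y\in V$, so $V\in\mathcal{V}$. Since $\pp\cap K=0$, the choice of $k_0$ gives $\mu(V)\le1/2$.

Let $z\in Y\setminus Y(V)$. Then $v(a_z)\ge0>v(a_y)$, and in particular $z\ne y$. If $a_yu=a_zu'$ with $u,u'\in U$, then $v(u)>0$, so $u\in V$. Therefore
$$
a_yV\cap a_zU=a_yU\cap a_zU .
$$
As $X_y$ is disjoint from $X_z$, \eqref{meet} shows that $x_y+(a_yV)^\perp$ is also disjoint from $X_z$. This holds for every $z\notin Y(V)$, so \eqref{cover} is satisfied. Since $y\notin Y_1$, we must have $\dim V\ge\rho+1>r/2$.

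{\bf Step 4: the remaining values.} Let $\omega_1,\ldots,\omega_m\in K$, and let $Z\subseteq\mathbb{A}^{2m}$ be a variety over $k_0$ of dimension at most $\rho$. Consider the internal set
$$
\left\{\frac{\sum_ic_i\omega_i}{\sum_ic'_i\omega_i}\ \middle|\ (c,c')\in Z(k),\ \sum_ic'_i\omega_i\ne0\right\}\subseteq\Omega .
$$
By Noether normalization there is a polynomial map $Z(k)\to k^{\dim Z}$ with fibres of bounded finite size. So the set above has cardinality at most an ordinary multiple of $p^\rho$. Since $K$ is countable, these sets can be listed as $S_1,S_2,\ldots$. Their union contains $\Frac(K\otimes_{k_0}k')$ whenever $\trdeg k'\le\rho$, because every tuple from $k'$ lies on such a variety $Z$.

By Step 3 and Proposition \ref{fractions}, each $a_y$ with $y\notin Y_1$ lies in the internal span of $S_1\cup\cdots\cup S_l$ for some $l$. By countable saturation one $l$ serves for all such $y$. The $a_y$ with $y\in I$ are linearly independent in each factor, so
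$$
|I\setminus Y_1|\le|S_1|+\cdots+|S_l|\le C'p^\rho
$$
for an ordinary integer $C'$. Together with \eqref{first}, this is the desired contradiction.
\end{proof}

\section{Conclusion}

Every permutation $h(\psi(x))\varphi(x)+g(\psi(x))$ is inverted by formula \eqref{formula}. Under (H) the only inverse left in it is that of $\bar f$. Some such term must remain, since a suitable $g$ makes $\bar f$ any prescribed bijection. Without (H), the rank needed for $\bar\psi$ has order exactly $p^{\lfloor r/2\rfloor}$ in the worst case, for each fixed $r$.

For $r\le2$ the examples of Theorem \ref{rank} (b) attain \eqref{known}, so they are extremal. For $r\ge3$ we have not determined the exact maximum of $\bar r(f)$. Our proof gives no explicit value of $C_r$, and so it does not improve \eqref{known} when $p$ is fixed and $r$ grows. It remains open whether $C_r$ can be taken to be $O(r)$, as the examples would allow.

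\begin{thebibliography}{99}

\bibitem{agw} A. Akbary, D. Ghioca and Q. Wang, {\em On constructing permutations of finite fields}, Finite Fields Appl. 17 (2011), 51--67.

\bibitem{bs} M. P. Brodmann and R. Y. Sharp, {\em Local Cohomology}, 2nd ed., Cambridge University Press, 2013.

\bibitem{csajbok} B. Csajb\'ok, {\em Scalar $q$-subresultants and Dickson matrices}, arXiv:1909.06409.

\bibitem{ds} L. van den Dries and K. Schmidt, {\em Bounds in the theory of polynomial rings over fields. A nonstandard approach}, Invent. Math. 76 (1984), 77--91.

\bibitem{extremal} {\em Extremal affine partitions of finite vector spaces: a sharp dimension bound, classification, and asymptotic enumeration}, preprint, arXiv:2612.39061 (2026).

\bibitem{gt} B. Green and T. Tao, {\em Compressions, convex geometry and the Freiman--Bilu theorem}, Q. J. Math. 57 (2006), 495--504.

\bibitem{leinartas} E. K. Le\u{\i}nartas, {\em Factorization of rational functions of several variables into partial fractions}, Soviet Math. (Iz. VUZ) 22 (1978), no. 10, 35--38.

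\bibitem{niu} T. Niu, K. Li, L. Qu and Q. Wang, {\em Finding compositional inverses of permutations from the AGW criterion}, IEEE Trans. Inform. Theory 67 (2021), 4975--4985.

\bibitem{rw1} L. Reis and Q. Wang, {\em The additive index of polynomials over finite fields}, arXiv:2105.02374.

\bibitem{rw2} L. Reis and Q. Wang, {\em Permutation polynomials from a linearized decomposition}, arXiv:2104.13234.

\bibitem{sun} Z.-W. Sun, {\em Exact $m$-covers of groups by cosets}, European J. Combin. 22 (2001), 415--429.

\bibitem{tw} A. Tuxanidy and Q. Wang, {\em On the inverses of some classes of permutations of finite fields}, Finite Fields Appl. 28 (2014), 244--281.

\bibitem{wl} B. Wu and Z. Liu, {\em Linearized polynomials over finite fields revisited}, Finite Fields Appl. 22 (2013), 79--100.

\bibitem{wy} D. Wu and P. Yuan, {\em The compositional inverses of permutation polynomials from trace functions over finite fields}, arXiv:2409.20000.

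\bibitem{yuan} P. Yuan, {\em Compositional inverses of AGW-PPs}, arXiv:2203.00279.

\end{thebibliography}

\end{document}
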